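\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Bounding Wasserstein metrics by their slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sliced Wasserstein distance $\SW_p$ compares two measures on $\R^d$ through their one-dimensional projections. Bonnotte showed that $\W_p\le C\,\SW_p^{\alpha}$ on a ball, with $\alpha=1/(p(d+1))$. Carlier, Figalli, M\'erigot and Wang found the best exponent for $p=1$, which is $1/d$. We determine the best exponent for every $1\le p<\infty$ and $d\ge2$:
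\[
\frac1\alpha=\max\Big\{p,\ 2+\frac{d-2}{\min(p,2)}\Big\}.
\]
There is no logarithmic loss, even where the two terms coincide. In particular $\W_2\le C\,\SW_2^{2/(d+2)}$, and this is optimal. For the max-sliced distance the best exponent is $\min\{1/p,\,2/(d+2)\}$. When $p=1$, a moment of any order larger than one can replace bounded support without changing the exponents.

The upper bounds follow the route from smoothing to total variation to transport by which Blanchet, Larsson, Park and Wiesel bound adapted Wasserstein distances. We run this argument at all bandwidths at once. The lower bounds come from randomly signed thin plates through the origin.

\medskip
\noindent\emph{Keywords:} sliced Wasserstein distance, optimal transport, smoothing, Cram\'er--Wold theorem, Radon transform
\end{abstract}

\section{Introduction}

Fix $d\ge2$ and let $\W_p$ be the $p$-Wasserstein distance for the Euclidean norm. This distance is expensive to compute and to estimate on $\R^d$, while on the line it is an explicit functional of the quantiles. For this reason it is often replaced by an average of one-dimensional distances \cite{RPDB}, or by their maximum \cite{Des}.

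\begin{df}[Sliced distances]
For $\theta$ in the unit sphere $\Sph\subseteq\R^d$, let $\mu_\theta$ be the image of $\mu$ under $x\mapsto\theta\cdot x$. For $p,r\in[1,\infty]$ set
\[
\SW_{p,r}(\mu,\nu):=\big\|\theta\mapsto\W_p(\mu_\theta,\nu_\theta)\big\|_{L^r(\Sph)},
\]
where $\Sph$ carries the uniform probability measure. The \emph{sliced} distance is $\SW_p:=\SW_{p,p}$, and the \emph{max-sliced} distance is $\SW_{p,\infty}$.
\end{df}

Projections are $1$-Lipschitz, so $\SW_{p,r}\le\W_p$. To turn a guarantee for a sliced distance into one for $\W_p$, one needs an inequality in the other direction. On the set $\cP(B)$ of probability measures on the closed unit ball $B$, Bonnotte \cite{Bon} proved that $\W_p\le C\,\SW_p^{1/(p(d+1))}$. Some loss is unavoidable, because a projection fills in the holes of a support.

\begin{ex}[A hole]\label{ex:hole}
Let $\kappa$ be the uniform measure on $\Sph$, let $e\in\Sph$, and put
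\[
\mu=(1-m)\kappa+m\delta_0,\qquad \nu=(1-m)\kappa+m\delta_{e/2}.
\]
For small $m>0$ we have $\W_p(\mu,\nu)\ge m^{1/p}/2$, whereas $\SW_{\infty,\infty}(\mu,\nu)\le Cm$.
\end{ex}

This leads to the question we study.

\begin{tcolorbox}
What is the largest $\alpha$ such that $\W_p\le C\,\SW_p^{\alpha}$ on $\cP(B)$? What is it for the max-sliced distance?
\end{tcolorbox}

For $\SW_1$ the answer is $1/d$, by Carlier, Figalli, M\'erigot and Wang \cite{CFMW}. Their result gives $\alpha\ge1/(pd)$ for general $p$. For $\SW_{1,\infty}$, Bobkov and G\"otze \cite{BG} obtained $\alpha\ge2/(d+2)$. To our knowledge the best exponent had not been found for any $p>1$, nor for the max-sliced distance. We find it in all these cases.

\begin{thm}[Optimal exponents; special case of Theorem \ref{thm:main}]\label{thm:intro}
Let $1\le p<\infty$. The inequality $\W_p\le C\,\SW_p^{\alpha}$ holds on $\cP(B)$ with
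\[
\alpha=\begin{cases}
p/(2p+d-2) & \text{if } 1\le p\le2,\\
2/(d+2) & \text{if } 2\le p\le (d+2)/2,\\
1/p & \text{if } p\ge (d+2)/2.
\end{cases}
\]
The inequality $\W_p\le C\,\SW_{p,\infty}^{\alpha}$ holds on $\cP(B)$ with $\alpha=\min\{1/p,\,2/(d+2)\}$. Neither holds with a larger exponent.
\end{thm}

For the quadratic distance, the exponent thus rises from $1/(2d)$ to $2/(d+2)$.

\subsection{Bounding $\W_p$ by smoothing}

Blanchet, Larsson, Park and Wiesel \cite{BLPW} bound a strong transport distance, the adapted Wasserstein distance, by the weaker distance $\W_1$. They add noise of bandwidth $\sigma$ to both measures and bound the strong distance between the smoothed measures $\mu^\sigma,\nu^\sigma$ by total variation. They then bound the total variation by $\W_1/\sigma$, and balance this against the error caused by the noise.

We use the same scheme with $\W_p$ as the strong distance and a sliced distance as the weak one. The relevant power of the bandwidth is
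\begin{equation}\label{eq:s}
s_r:=2+\frac{d-2}{\min(r,2)}.
\end{equation}
Indeed, Theorem \ref{thm:tv} shows that $\|\mu^\sigma-\nu^\sigma\|_{\TV}\le C\sigma^{-s_r}\SW_{1,r}(\mu,\nu)$ on $\cP(B)$.

With a single bandwidth this gives only the exponent $1/(p+s_r)$, because all unmatched mass is charged the diameter of the ball. We therefore let the bandwidth play the role of time. We add more and more noise, and match mass as soon as the smoothed measures overlap. Mass matched at bandwidth $\tau$ travels a distance of order $\tau$, so
\[
\W_p^p\le C\sigma^p+C\sum_{\tau\text{ dyadic},\ \sigma\le\tau\le1}\tau^{p-s_r}\,\SW_{1,r}.
\]
This yields the exponent $1/\max(p,s_r)$ unless $p=s_r$. The critical case includes $\W_2$ in the plane. There we remove the logarithm by letting the bandwidth depend on the position.

\subsection{Why the exponents are optimal}

Example \ref{ex:hole} accounts for the exponent $1/p$. For $1/s_r$ we add up many oscillating plates of thickness $\sigma$, all passing through the origin, with random signs. The positive and negative parts of the sum, once normalized, are at distance of order $\sigma$. A plate is essentially invisible unless the direction of projection is within $\sigma$ of its normal, and in that case it projects into a $\sigma$-neighbourhood of zero. Adding to both measures the same lump of mass at the origin then makes the projections close even in $\W_\infty$.

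\subsection{Related work}

Estimates of measures through their projections go back at least to Hahn and Quinto \cite{HQ}. The proofs in \cite{Bon,BG,CFMW} also combine regularization with Fourier or Radon inversion. The extreme cases of our Theorem \ref{thm:tv}, namely $r=1$ and $r\ge2$, are close to the estimates behind \cite{CFMW} and \cite{BG} respectively. Under a moment bound of order $q>1$, the exponent in \cite{BG} is $2/(dq^*+2)$ with $q^*=q/(q-1)$. Theorem \ref{thm:moment} raises it to $2/(d+2)$. The family $\SW_{p,r}$ is studied in \cite{KT}. Park and Slep\v{c}ev \cite{PS} compare $\SW_2$ with a negative Sobolev norm near regular measures.

Several of our tools are variants of known ones. Proposition \ref{prop:multi} is a smooth version of the dyadic bounds in \cite{DSS,FG}, and its proof is the maximal coupling of Markov chains \cite{Gri}. Proposition \ref{prop:sandwich} uses a partition of unity in the style of Whitney \cite{Whi}. The effect of holes on $\W_p$ is well known, see e.g.\ \cite{NWB}. Randomly signed plates are a standard source of examples in harmonic analysis, as in \cite{Fef}.

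\subsection{Organization of the paper}

Section \ref{sec:back} collects facts on smoothing and on projections. Section \ref{sec:main} states the results. The corresponding proofs are in Sections \ref{sec:pfback} and \ref{sec:pfmain}.

\subsection{Notation}

We write $B(x,R)$ for a closed ball and set $B_R:=B(0,R)$, so $B=B_1$. The set $\cP_p(\R^d)$ consists of the probability measures with a finite $p$-th moment. The norm $\|\cdot\|_{\TV}$ is the total mass of the variation, $\avg_A g$ is the Lebesgue mean of $g$ over $A$, and $r'$ is the H\"older conjugate of $r$. The Fourier transform is $\hat u(\omega)=\int e^{-i\omega\cdot x}u(x)\,dx$.

We fix a smooth radial probability density $\xi$ that is supported in $B_{1/2}$ and positive in its interior. We put $\xi_\sigma:=\sigma^{-d}\xi(\cdot/\sigma)$, $\mu^\sigma:=\mu*\xi_\sigma$ and $\sigma_j:=2^{-j}$. Positive constants $c,C$, and those implicit in $\lesssim$, may change from line to line. They depend only on $d$ and on the exponents $p,q,r$ in the statement at hand.

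\section{Background}\label{sec:back}

\subsection{Smoothing and total variation}

We quote the following estimate from \cite[Section 5.1]{BLPW}.

\begin{lem}[\cite{BLPW}]\label{lem:blpw}
For $\mu,\nu\in\cP_1(\R^d)$ and $\sigma>0$ we have $\|\mu^\sigma-\nu^\sigma\|_{\TV}\le\|\nabla\xi\|_{L^1}\W_1(\mu,\nu)/\sigma$.
\end{lem}

Conversely, the total variation distances at all bandwidths together control transport.

\begin{prop}[Coupling across bandwidths]\label{prop:multi}
For $1\le p<\infty$, $\mu,\nu\in\cP(B)$ and every integer $J\ge0$,
\[
\W_p(\mu,\nu)^p\le4^p\Big(\sigma_J^p+\sum_{j=0}^J\sigma_j^p\,\|\mu^{\sigma_j}-\nu^{\sigma_j}\|_{\TV}\Big).
\]
\end{prop}

\subsection{Projections}

For a real function $u\in C_c^\infty(\R^d)$ and $\theta\in\Sph$, define the \emph{ridge profile}
\begin{equation}\label{eq:ridge}
G_\theta(t):=c_d\int_\R|\rho|^{d-1}\hat u(\rho\theta)e^{i\rho t}\,d\rho,\qquad c_d:=\frac{\operatorname{area}(\Sph)}{2(2\pi)^d}.
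\end{equation}

\begin{lem}\label{lem:ridge}
The profiles are real, smooth and bounded. For $\mu,\nu\in\cP_1(\R^d)$,
\begin{equation}\label{eq:slice}
\int u\,d(\mu-\nu)=\int_\Sph\int_\R G_\theta\,d(\mu_\theta-\nu_\theta)\,d\theta.
\end{equation}
If $L(\theta):=\|G_\theta'\|_\infty$, then $|\int u\,d(\mu-\nu)|\le\|L\|_{L^{r'}(\Sph)}\,\SW_{1,r}(\mu,\nu)$.
\end{lem}

On the line, a difference of distribution functions is cheap to transport wherever there is a lot of mass.

\begin{lem}\label{lem:line}
Let $\alpha,\beta$ be probability measures on $\R$ with distribution functions $F_\alpha,F_\beta$, and let $\ep\ge0$. Suppose that for all $t$,
\[
|F_\alpha(t)-F_\beta(t)|\le\min\{\beta((t-\ep,t]),\ \beta((t,t+\ep])\}.
\]
Then $\W_\infty(\alpha,\beta)\le\ep$.
\end{lem}

\section{Main results}\label{sec:main}

Throughout, $1\le p<\infty$, $1\le r\le\infty$, and $s_r$ is given by \eqref{eq:s}. Note that $s_1=d$, that $s_r\ge2$ for all $r$, and that $s_r=(d+2)/2$ for $r\ge2$.

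\subsection{Sliced distances and the total variation norm}\label{sec:tv}

Our first result is the analogue of Lemma \ref{lem:blpw} for sliced distances.

\begin{thm}\label{thm:tv}
For $\mu,\nu\in\cP_1(\R^d)$ and $0<\sigma\le R$,
\[
|\mu^\sigma-\nu^\sigma|(B_R)\le C\,R^{s_r-1}\sigma^{-s_r}\,\SW_{1,r}(\mu,\nu).
\]
\end{thm}

\begin{cor}\label{cor:noncrit}
Let $\mu,\nu\in\cP(B)$ and $\SW_{1,r}(\mu,\nu)\le\ep$, where $0<\ep\le1$. Then
\[
\W_p(\mu,\nu)^p\le C\begin{cases}
\ep^{p/s_r}&\text{if }p<s_r,\\
\ep\log(2/\ep)&\text{if }p=s_r,\\
\ep&\text{if }p>s_r.
\end{cases}
\]
\end{cor}

For $p=1$, tails do not affect the exponent.

\begin{thm}[Unbounded supports]\label{thm:moment}
Let $q>1$, and let $\mu,\nu$ have $q$-th moments at most $1$. Then
\[
\W_1(\mu,\nu)\le C\,\SW_{1,r}(\mu,\nu)^{1/s_r}.
\]
\end{thm}

\subsection{The critical exponent}\label{sec:crit}

The next statement is a dual form of smoothing, in which the bandwidth $\lambda$ varies in space.

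\begin{prop}[Variable bandwidth]\label{prop:sandwich}
Let $\sigma>0$ and $\mu,\nu\in\cP_p(\R^d)$ with $\W_p(\mu,\nu)^p>2\sigma^p$. There are a $1$-Lipschitz function $\lambda:\R^d\to[\sigma/2,\infty)$ and a bounded smooth function $u$ such that
\[
\W_p(\mu,\nu)^p\le2\sigma^p+\int u\,d(\mu-\nu),\qquad|\nabla^ku|\le C_k\lambda^{p-k}\quad\text{for all }k\ge1.
\]
Here $C_k$ depends only on $d,p,k$. If $\mu,\nu\in\cP(B)$, then $\lambda(x)\le|x|+1$.
\end{prop}

This is closely related to the comparison of $\W_p^p$ with Zolotarev's distance, proved by Rio \cite{Rio} on the line and by Bo{\l}botowski and Bouchitt\'e \cite{BB} for $p=2$. We need the pointwise information carried by $\lambda$.

\begin{thm}[No logarithm]\label{thm:crit}
Let $p=(d+2)/2$. Then $\W_p(\mu,\nu)^p\le C\,\SW_2(\mu,\nu)$ for all $\mu,\nu\in\cP(B)$.
\end{thm}

\subsection{Lower bounds and the optimal modulus}\label{sec:low}

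\begin{thm}[Plates]\label{thm:plates}
For every sufficiently small $\sigma\in\{\sigma_j:j\ge0\}$ there are $\mu,\nu\in\cP(B)$ with
\[
\W_1(\mu,\nu)\ge c\sigma,\qquad\SW_{\infty,r}(\mu,\nu)\le C\sigma^{s_r}.
\]
\end{thm}

In particular, the exponent in Theorem \ref{thm:moment} is optimal. We can now give the complete answer.

\begin{thm}[Optimal modulus]\label{thm:main}
Suppose that $r\ge2$ or $p\ne s_r$, and set $\alpha:=1/\max(p,s_r)$. Then for all $0<\ep\le1$,
\[
c\,\ep^\alpha\le\sup\big\{\W_p(\mu,\nu):\ \mu,\nu\in\cP(B),\ \SW_{p,r}(\mu,\nu)\le\ep\big\}\le C\,\ep^\alpha.
\]
\end{thm}

\begin{rmk}
The hypothesis always holds for $r=\infty$. It also holds for $r=p$, since $p<2$ implies $p<s_p$. As $\W_p\le2$ on $\cP(B)$, Theorem \ref{thm:intro} follows. By scaling, $\W_p\le CR^{1-\alpha}\SW_{p,r}^\alpha$ on $\cP(B_R)$.

In the excluded case $r<2$, $p=s_r$, the lower bound still holds, and Corollary \ref{cor:noncrit} gives the upper bound up to a factor $\log(2/\ep)^{1/p}$. We do not know whether that factor is needed. We have not tracked how the constants depend on $d$.
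\end{rmk}

\section{Proofs for Section \ref{sec:back}}\label{sec:pfback}

\begin{proof}[Proof of Proposition \ref{prop:multi}]
For $j=J+1,J,\dots,0$ we construct measures $\alpha_j,\beta_j$ on pairs $(x,z)$. They have the same mass $m_j$ and are concentrated on $\{|x-z|\le\sigma_j\}$. Their $x$-marginals are the parts of $\mu$ and $\nu$ that are still unmatched. Let $\alpha_{J+1},\beta_{J+1}$ be the images of $\mu,\nu$ under $x\mapsto(x,x)$, so $m_{J+1}=1$.

Given $\alpha_{j+1}$ and $\beta_{j+1}$, convolve both with $\xi_{\sigma_j}$ in the variable $z$. The results are concentrated on $\{|x-z|\le\sigma_{j+1}+\sigma_j/2=\sigma_j\}$. Let $a,b$ be the densities of their $z$-marginals. Remove from the first measure the fraction $(a\wedge b)(z)/a(z)$, and from the second the fraction $(a\wedge b)(z)/b(z)$. Call the remainders $\alpha_j,\beta_j$.

The removed parts have the same $z$-marginal and mass at most $m_{j+1}$. Gluing them along $z$ couples their $x$-marginals with displacement at most $2\sigma_j$. The remainders have $z$-marginals $(a-b)^+$ and $(a-b)^-$. By induction, $a-b=(\mu-\nu)*\xi_{\sigma_J}*\dots*\xi_{\sigma_j}$. Convolution with a probability density does not increase total variation, so $m_j\le\|\mu^{\sigma_j}-\nu^{\sigma_j}\|_{\TV}$ for $j\le J$.

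Finally, couple the $x$-marginals of $\alpha_0,\beta_0$ in any way. The total cost is at most
\[
\sum_{j=0}^J(2\sigma_j)^pm_{j+1}+2^pm_0\le4^p\Big(\sigma_J^p+\sum_{j=0}^J\sigma_j^pm_j\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ridge}]
The first claim holds because $\hat u$ decays rapidly and $\hat u(-\omega)=\overline{\hat u(\omega)}$. Fourier inversion in polar coordinates reads $u(x)=\int_\Sph G_\theta(\theta\cdot x)\,d\theta$, which gives \eqref{eq:slice}. The inner integral in \eqref{eq:slice} has modulus at most $L(\theta)\W_1(\mu_\theta,\nu_\theta)$. Now apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:line}]
The assumption gives $F_\beta(t-\ep)\le F_\alpha(t)\le F_\beta(t+\ep)$ for all $t$. Hence the two quantile functions differ by at most $\ep$.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{sec:pfmain}

\subsection{Proofs for Section \ref{sec:tv}}

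We abbreviate $s=s_r$.

\begin{proof}[Proof of Theorem \ref{thm:tv}]
By scaling we may take $R=1$. Let $\varphi$ be a Borel function with $|\varphi|\le1$ that vanishes outside $B$, and put $u:=\varphi*\xi_\sigma$. Then $\int\varphi\,d(\mu^\sigma-\nu^\sigma)=\int u\,d(\mu-\nu)$. By Lemma \ref{lem:ridge} it suffices to show that $\|L\|_{r'}\lesssim\sigma^{-s}$. We have
\begin{equation}\label{eq:Gprime}
G_\theta'(t)=c_d\int_\R i\rho|\rho|^{d-1}\hat\xi(\sigma\rho\theta)\,\hat\varphi(\rho\theta)\,e^{i\rho t}\,d\rho.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
L(\theta)^2\lesssim\int_\R|\rho|^{d+1}|\hat\xi(\sigma\rho\theta)|^2\,d\rho\int_\R|\rho|^{d-1}|\hat\varphi(\rho\theta)|^2\,d\rho.
\]
The first factor equals $C\sigma^{-d-2}$. By Plancherel's theorem, the second integrates over $\theta$ to $C\|\varphi\|_2^2$. Thus $\|L\|_2\lesssim\sigma^{-(d+2)/2}$, which settles the case $r\ge2$.

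Next, $\rho\mapsto\hat\varphi(\rho\theta)$ is the Fourier transform of the function $\varphi_\theta(t):=\int_{\{\theta\cdot x=t\}}\varphi$, and $\|\varphi_\theta\|_\infty\lesssim1$. The function $\rho\mapsto i\rho|\rho|^{d-1}\hat\xi(\rho\theta)$ does not depend on $\theta$. It belongs to $H^1(\R)$, so it is the Fourier transform of some $K\in L^1(\R)$. By \eqref{eq:Gprime}, $G_\theta'$ is a constant multiple of $\sigma^{-d}\varphi_\theta*(\sigma^{-1}K(\cdot/\sigma))$. Hence $\|L\|_\infty\lesssim\sigma^{-d}$.

For $1\le r\le2$ we conclude that
\[
\|L\|_{r'}\le\|L\|_2^{2/r'}\|L\|_\infty^{1-2/r'}\lesssim\sigma^{-d+(d-2)/r'}=\sigma^{-2-(d-2)/r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noncrit}]
The measures $\mu^{\sigma_j},\nu^{\sigma_j}$ are supported in $B_2$. Proposition \ref{prop:multi} and Theorem \ref{thm:tv} therefore give
\[
\W_p(\mu,\nu)^p\lesssim\sigma_J^p+\ep\sum_{j=0}^J\sigma_j^{p-s}.
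\]
Choose $J$ with $\sigma_J\le\ep^{1/s}<2\sigma_J$, and sum the geometric series in each of the three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Put $\ep:=\SW_{1,r}(\mu,\nu)$. If $\ep=0$, then $\mu=\nu$ by the Cram\'er--Wold theorem, so assume $\ep>0$. Let $u$ be $1$-Lipschitz with $u(0)=0$. With a smooth dyadic partition of unity, write $u=\sum_Ru_R$ over $R\in\{1,2,4,\dots\}$. Here $u_R$ is $C$-Lipschitz, is supported in $B_{2R}$, and vanishes on $B_{R/2}$ if $R\ge2$.

Fix $R$ and set $a:=R^{1-q}$. Let $\sigma=yR$ with $y\in\{1/4,1/8,\dots\}$. The function $u_R-u_R*\xi_\sigma*\xi_\sigma$ is bounded by $C\sigma$, and for $R\ge2$ it vanishes on $B_{R/4}$. By Markov's inequality, its integral against $\mu-\nu$ is $O(\sigma R^{-q})=O(ay)$. Moreover,
\[
u_R*\xi_\sigma*\xi_\sigma=(u_R*\xi_{R/4})*\xi_{R/4}+\sum_{\tau}\big(u_R*(\xi_\tau-\xi_{2\tau})\big)*(\xi_\tau+\xi_{2\tau}),
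\]
where $\tau$ runs through $\sigma,2\sigma,\dots,R/8$. The functions $u_R*\xi_{R/4}$ and $u_R*(\xi_\tau-\xi_{2\tau})$ are supported in $B_{3R}$, and are bounded by $CR$ and $C\tau$ respectively. Theorem \ref{thm:tv} and $s\ge2$ now give
\[
\Big|\int u_R\,d(\mu-\nu)\Big|\lesssim ay+\ep+\ep\sum_\tau(R/\tau)^{s-1}\lesssim ay+\ep y^{1-s}.
\]
If $\ep\le a$, choose $y$ comparable to $(\ep/a)^{1/s}$. This gives the bound $Ca^{1-1/s}\ep^{1/s}$. If $\ep>a$, the same bound follows from $\int|u_R|\,d(\mu+\nu)\lesssim a$. Since $q>1$, the sum of $a^{1-1/s}$ over $R$ is finite. The claim follows from Kantorovich--Rubinstein duality.
\end{proof}

\subsection{Proofs for Section \ref{sec:crit}}

\begin{proof}[Proof of Proposition \ref{prop:sandwich}]
By Kantorovich duality \cite[Theorem 5.10]{Vil}, $\W_p^p$ is the supremum of $\int\varphi\,d\mu-\int\psi\,d\nu$ over bounded continuous $\varphi,\psi$ with $\varphi(x)-\psi(y)\le|x-y|^p$. Take a pair within $\sigma^p$ of the supremum and subtract $\sigma^p$ from $\varphi$. Then
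\begin{equation}\label{eq:dual}
\varphi(x)-\psi(y)\le|x-y|^p-\sigma^p,\qquad\int\varphi\,d\mu-\int\psi\,d\nu\ge\W_p(\mu,\nu)^p-2\sigma^p>0.
\end{equation}
In particular, $\varphi(x_0)>\psi(y_0)$ for some $x_0\in\supp\mu$ and $y_0\in\supp\nu$.

The function $D(x,t):=\max_{B(x,t)}\varphi-\min_{B(x,t)}\psi$ is continuous, and nondecreasing in $t$. It is nonpositive for $t\le\sigma/2$, and positive once $B(x,t)$ contains $x_0$ and $y_0$. Define
\[
\lambda(x):=\max\{t:D(x,t)\le0\}.
\]
Then $\lambda\ge\sigma/2$, and $\lambda(x)\le|x|+1$ if $x_0,y_0\in B$. The inclusion $B(x',t-|x-x'|)\subseteq B(x,t)$ shows that $\lambda$ is $1$-Lipschitz. Since $D(x,\lambda(x))=0$, we may set
\[
\ell(x):=\max_{B(x,\lambda(x))}\varphi=\min_{B(x,\lambda(x))}\psi.
\]
This function is bounded and continuous. The difference $\ell(x)-\ell(z)$ is a value of $\varphi$ on $B(x,\lambda(x))$ minus a value of $\psi$ on $B(z,\lambda(z))$. By \eqref{eq:dual} and symmetry,
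\begin{equation}\label{eq:osc}
|\ell(x)-\ell(z)|\le\big(|x-z|+\lambda(x)+\lambda(z)\big)^p.
\end{equation}

Now put
\[
K(x,z):=\xi_{\lambda(z)}(x-z),\qquad u(x):=\frac{\int\ell(z)K(x,z)\,dz}{\int K(x,z)\,dz}.
\]
If $K(x,z)>0$, then $x\in B(z,\lambda(z))$, so $\varphi(x)\le\ell(z)\le\psi(x)$. Hence $\varphi\le u\le\psi$, and \eqref{eq:dual} gives the first assertion.

If $|x-z|\le\lambda(z)/2$, then $\frac23\lambda(x)\le\lambda(z)\le2\lambda(x)$ and $|x-z|\le\lambda(x)$. It follows that $\int|\nabla_x^kK(x,z)|\,dz\le C_k\lambda(x)^{-k}$ for $k\ge0$. For such $z$, \eqref{eq:osc} also gives $|\ell(z)-\ell(x)|\le(4\lambda(x))^p$. The points $z\in B(x,\lambda(x)/8)$ contribute at least a constant $c>0$ to the denominator of $u(x)$. To bound the derivatives at a point $x_1$, replace $\ell(z)$ by $\ell(z)-\ell(x_1)$, which changes $u$ by a constant. The quotient rule then gives $|\nabla^ku(x_1)|\le C_k\lambda(x_1)^{p-k}$.
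\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $\ep:=\SW_2(\mu,\nu)$ and $\sigma:=\ep^{1/p}$. We may assume that $0<\ep\le1$ and $\W_p(\mu,\nu)^p>2\sigma^p$. Take $\lambda,u$ from Proposition \ref{prop:sandwich} and subtract a constant so that $u(0)=0$. On $B_4$ we have $\lambda\le5$, and therefore $|u|\lesssim1$.

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B$, and put $v:=\chi u$. Let $G_\theta$ be the ridge profiles of $v$. We must show that $\int v\,d(\mu-\nu)\lesssim\ep$.

\emph{Step 1: a given point sees only a few bandwidths.} Fix an integer $m$ with $2m>d+2=2p$, and let $\eta:=\Delta^m\xi$. For $j\ge0$ define
\[
\eta_j:=\sigma_j^{-d}\eta(\cdot/\sigma_j),\qquad h_j:=\sigma_j^{-p}\,v*\eta_j,\qquad b_j:=\min\big\{(\lambda/\sigma_j)^{p-1},\ (\sigma_j/\lambda)^{2m-p}\big\}.
\]
Each $h_j$ is supported in $B_3$. We claim that
\begin{equation}\label{eq:hj}
|h_j(x)|\lesssim\avg_{B(x,\sigma_j)}b_j+\sigma_j^{2m-p}.
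\end{equation}
Let $x\in B_3$, and suppose first that $\lambda(x)\ge2\sigma_j$. Then $\lambda\ge\sigma_j$ on $B(x,\sigma_j)$, so $b_j=(\sigma_j/\lambda)^{2m-p}$ there. Leibniz's rule and $\lambda\le5$ give $|\Delta^mv|\lesssim\lambda^{p-2m}$. The claim follows from $v*\eta_j=\sigma_j^{2m}(\Delta^mv)*\xi_{\sigma_j}$.

Suppose next that $\lambda(x)<2\sigma_j$. Then $\lambda\le3\sigma_j$ on $B(x,\sigma_j)$, so $(\lambda/\sigma_j)^{p-1}\lesssim b_j$ there. Let $\bar u$ be the mean of $u$ over this ball. By Poincar\'e's inequality,
\[
|(\chi(u-\bar u))*\eta_j(x)|\lesssim\sigma_j\avg_{B(x,\sigma_j)}|\nabla u|\lesssim\sigma_j^p\avg_{B(x,\sigma_j)}b_j.
\]
Also $|(\bar u\chi)*\eta_j|\lesssim\sigma_j^{2m}$. This proves \eqref{eq:hj}.

Since $\lambda\ge\sigma/2$ and $\sigma\le1$, \eqref{eq:hj} implies
\begin{equation}\label{eq:sup}
\|h_j\|_\infty\lesssim\min\{1,\ (\sigma_j/\sigma)^{2m-p}\}.
\end{equation}
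Since $1<p<2m$, we have $\sum_jb_j\lesssim1$ pointwise. Using $h_j^2\lesssim|h_j|$ and \eqref{eq:hj}, we obtain for all $x$ and $R>0$
\begin{equation}\label{eq:carleson}
\sum_{j:\,\sigma_j\le R}\int_{B(x,R)}h_j^2\lesssim\int_{B(x,2R)}\sum_jb_j+R^d\lesssim R^d.
\end{equation}

\emph{Step 2: the second derivative of $G_\theta$.} For $|\omega|\le2$ we have $\hat\xi(\omega)\ge\cos1>0$. So $\hat\eta=(-1)^m|\omega|^{2m}\hat\xi$ is bounded away from zero on $\{1/2\le|\omega|\le2\}$. By definition,
\begin{equation}\label{eq:fourier}
\hat v(\omega)\,\hat\eta(\sigma_j\omega)=\sigma_j^p\,\hat h_j(\omega).
\end{equation}
Hence $|\hat v(\omega)|\lesssim\sigma_j^p\|h_j\|_\infty$ whenever $1/2\le\sigma_j|\omega|\le2$. Also $|\hat v|\lesssim1$ everywhere. From \eqref{eq:ridge}, \eqref{eq:sup} and $d+2=2p<2m$ we get
\begin{equation}\label{eq:second}
\|G_\theta''\|_\infty\lesssim1+\sum_{j\ge0}\sigma_j^{-p}\min\{1,(\sigma_j/\sigma)^{2m-p}\}\lesssim\sigma^{-p}.
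\end{equation}

\emph{Step 3: the first derivative of $G_\theta$.} We show that
\begin{equation}\label{eq:first}
\int_\Sph|G_\theta'(\theta\cdot x)|^2\,d\theta\lesssim1\qquad\text{for every }x\in B.
\end{equation}
Let $\tau\in L^2(\Sph)$ have norm $1$, and let $\tau_o$ be its odd part. By \eqref{eq:ridge},
\[
I:=\int_\Sph\tau(\theta)\,G_\theta'(\theta\cdot x)\,d\theta=(2\pi)^{-d}\int_{\R^d}i|\omega|\,\tau_o(\omega/|\omega|)\,\hat v(\omega)\,e^{i\omega\cdot x}\,d\omega.
\]
Insert a partition of unity $1=\zeta_*(\omega)+\sum_{j\ge0}\zeta(\sigma_j\omega)$, where $\zeta_*$ is supported in $B$ and $\zeta$ in $\{1/2\le|\omega|\le2\}$. The term with $\zeta_*$ is $O(1)$. Define $F$ and $F_j$ by
\[
\hat F(\omega):=i|\omega|\,\tau_o(\omega/|\omega|)\,\zeta(\omega)/\hat\eta(\omega),\qquad F_j:=\sigma_j^{-d/2}F(\cdot/\sigma_j).
\]
Then $\|F_j\|_2=\|F\|_2\lesssim1$. By \eqref{eq:fourier} and $p-1=d/2$, the $j$-th term equals $(h_j*F_j)(x)$. Therefore
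\[
|I|\lesssim1+\sum_{j\ge0}\int_{B_4}|h_j(x-y)|\,|F_j(y)|\,dy.
\]

By \eqref{eq:sup}, the region $|y|\le\sigma_j$ contributes $O(\sigma_j^{d/2})$ to the $j$-th term, and this is summable. The rest of $B_4$ is covered by the annuli $A_R:=\{R/2<|y|\le R\}$ with $R$ a power of two and $\sigma_j<R\le4$. For fixed $R$, the annuli $A_{R/\sigma_j}$ are disjoint as $j$ varies. Hence
\[
\sum_j\int_{A_R}|F_j|^2=\sum_j\int_{A_{R/\sigma_j}}|F|^2\lesssim1.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:carleson}, the total contribution of $A_R$ over all $j$ is $O(R^{d/2})$. Summing over $R\le4$ gives $|I|\lesssim1$, which proves \eqref{eq:first}.

\emph{Step 4: conclusion.} Apply Taylor's formula along a $\W_2$-optimal coupling of $\mu_\theta$ and $\nu_\theta$. This gives
\[
\Big|\int G_\theta\,d(\mu_\theta-\nu_\theta)\Big|\le\Big(\int|G_\theta'(\theta\cdot x)|^2\mu(dx)\Big)^{1/2}\W_2(\mu_\theta,\nu_\theta)+\frac12\|G_\theta''\|_\infty\W_2(\mu_\theta,\nu_\theta)^2.
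\]
Integrate over $\theta$, and use \eqref{eq:slice}, the Cauchy--Schwarz inequality, \eqref{eq:first} and \eqref{eq:second}. We obtain $\int v\,d(\mu-\nu)\lesssim\ep+\sigma^{-p}\ep^2=2\ep$.
\end{proof}

\subsection{Proofs for Section \ref{sec:low}}

\begin{proof}[Proof of the claims in Example \ref{ex:hole}]
The origin carries $\mu$-mass $m$ and lies at distance $1/2$ from $\supp\nu$. Hence $\W_p(\mu,\nu)^p\ge m2^{-p}$.

The distribution functions of $\mu_\theta$ and $\nu_\theta$ differ by at most $m$, and they agree for $|t|>1/2$. The density of $\kappa_\theta$ does not depend on $\theta$ and is at least some $c>0$ on $[-3/4,3/4]$. For $m\le\min(1/2,c/8)$, Lemma \ref{lem:line} applies with $\ep=2m/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plates}]
Write $\sigma=2^{-J}$ and assume $\sigma\le1/12$. Let $n=2$ if $r<2$, and $n=d$ if $r\ge2$. In both cases
\begin{equation}\label{eq:sn}
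s_r=2+\frac{n-2}2+\frac{d-n}r.
\end{equation}
Let $\theta_1,\dots,\theta_M$ be a maximal $\sigma$-separated subset of the unit sphere of $\R^n\times\{0\}\subseteq\R^d$. Then $M\lesssim\sigma^{1-n}$. Let $P_i$ be the orthogonal projection onto $\theta_i^\perp$, which we identify with $\R^{d-1}$.

Put $k:=d+2$. Fix $\phi\in C_c^\infty((-1,1))$ with $\phi^{(k)}=1$ on $[-1/4,1/4]$. Fix a smooth radial function $\chi$ on $\R^{d-1}$ that equals $1$ for $|y|\le1/4$ and vanishes for $|y|\ge1/2$. The \emph{plates} are
\[
f_i(x):=\phi^{(k)}(\theta_i\cdot x/\sigma)\,\chi(P_ix).
\]
They have integral zero and are supported in $B_{2/3}$.

\emph{Step 1: projections of the plates.} Fix $\theta\in\Sph$. Put $a:=\theta\cdot\theta_i$ and $\gamma_i:=|P_i\theta|$, so that $a^2+\gamma_i^2=1$. Let $g_i(t):=\int_{\{\theta\cdot x\le t\}}f_i$. On the support of $f_i$ we have $|\theta\cdot x|\le\sigma+\gamma_i$. Hence $g_i(t)=0$ for $|t|>\sigma+\gamma_i$. Moreover,
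\[
i\rho\,\hat g_i(\rho)=\hat f_i(\rho\theta)=\sigma\,(i\sigma\rho a)^k\,\hat\phi(\sigma\rho a)\,\hat\chi(\rho P_i\theta).
\]
Fourier inversion and the substitution $y=\sigma\rho$ give
\[
\|g_i\|_\infty\lesssim\sigma\int_\R|y|^{k-1}|\hat\phi(ya)|\,|\hat\chi(yP_i\theta/\sigma)|\,dy\lesssim\sigma\,(1+\gamma_i/\sigma)^{-k}.
\]
For the last bound, use the decay of $\hat\phi$ if $\gamma_i\le\sigma$, in which case $|a|\ge1/2$, and the decay of $\hat\chi$ otherwise. On the support of $g_i$ we have $1+|t|/\sigma\le2(1+\gamma_i/\sigma)$. Therefore
\begin{equation}\label{eq:g}
\sum_i|g_i(t)|\lesssim\sigma^2N(\theta)\,w(t),\qquad N(\theta):=\sum_i(1+\gamma_i/\sigma)^{-d},\qquad w(t):=\frac{\sigma}{(\sigma+|t|)^2}.
\end{equation}

By separation, for $K\ge1$ at most $CK^{d-1}$ indices satisfy $\gamma_i\le K\sigma$. Summing over dyadic $K$ gives $\|N\|_\infty\lesssim1$. Each summand of $N$ has integral $O(\sigma^{d-1})$ over $\Sph$, so $\|N\|_1\lesssim\sigma^{d-n}$. Thus
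\begin{equation}\label{eq:N}
\|N\|_{L^r(\Sph)}\lesssim\sigma^{(d-n)/r}.
\end{equation}

\emph{Step 2: choice of signs.} Let $f:=\sum_ie_if_i$ with independent uniform signs $e_i$, and put $A:=\sigma^{-(n-2)/2}$. Let $|x|\le1/4$. The unit sphere of $\R^n\times\{0\}$ contains a great sphere of dimension $n-2$ that is orthogonal to $x$. By maximality, each of its points is within $\sigma$ of some $\theta_i$. So at least $c\sigma^{2-n}$ of the $\theta_i$ lie within $\sigma$ of this great sphere. Each of them satisfies $|\theta_i\cdot x|\le\sigma/4$, and hence $f_i(x)=1$. Khintchine's inequality gives $\E|f(x)|\ge cA$. Integrating over $x$, and using orthogonality for the gradient, we find
\[
\E\|f\|_1\ge c_1A,\qquad\E\|\nabla f\|_1\lesssim\Big(\sum_i\|\nabla f_i\|_2^2\Big)^{1/2}\lesssim(M/\sigma)^{1/2}.
\]
In particular $\E\|\nabla f\|_1\le C_1A/\sigma$. Set $\tau:=c_1\sigma/(4C_1)$. Then $\frac12\|f\|_1-\tau\|\nabla f\|_1$ has expectation at least $c_1A/4$, and we fix signs for which it is at least this large. With $Z:=\|f\|_1$, it follows that
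\begin{equation}\label{eq:Z}
Z\ge c_1A/2,\qquad\|f*\xi_\tau\|_1\ge Z-\tau\|\nabla f\|_1\ge Z/2.
\end{equation}

\emph{Step 3: the measures.} Let $\beta$ be the mixture of the uniform distributions on the balls $B_{2^j\sigma}$, $0\le j\le J$, with weights proportional to $2^{-j}$. Define
\[
\mu:=\frac{f^+(x)\,dx}Z+\frac\beta2,\qquad\nu:=\frac{f^-(x)\,dx}Z+\frac\beta2.
\]
Since $\int f=0$, both belong to $\cP(B)$. By \eqref{eq:Z} we have $\|\mu^\tau-\nu^\tau\|_{\TV}\ge1/2$. Lemma \ref{lem:blpw} then gives $\W_1(\mu,\nu)\ge c\sigma$.

A projection of the uniform distribution on $B_R$ has density at least $c/R$ on $[-3R/4,3R/4]$. For $|t|\le3/4$, take the least $j\ge0$ with $|t|\le\frac342^j\sigma$. Then $2^j\sigma\lesssim\sigma+|t|$, so the density of $\beta_\theta$ at $t$ is at least $c\,4^{-j}/\sigma\ge c\,w(t)$.

By \eqref{eq:g} and \eqref{eq:Z}, the distribution functions of $\mu_\theta$ and $\nu_\theta$ differ at $t$ by at most $C\sigma^2A^{-1}N(\theta)w(t)$. They agree for $|t|>2/3$. Put $\ep_\theta:=C_2\sigma^2A^{-1}N(\theta)$ with a large constant $C_2$. For small $\sigma$ we have $\ep_\theta\le\sigma$. If $|t|\le2/3$, then the interval $[t-\ep_\theta,t+\ep_\theta]$ lies in $[-3/4,3/4]$, and $w\ge w(t)/4$ on it. Since $\nu_\theta\ge\beta_\theta/2$, Lemma \ref{lem:line} gives $\W_\infty(\mu_\theta,\nu_\theta)\le\ep_\theta$. By \eqref{eq:N} and \eqref{eq:sn},
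\[
\SW_{\infty,r}(\mu,\nu)\lesssim\sigma^2A^{-1}\sigma^{(d-n)/r}=\sigma^{s_r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p\ne s_r$, the upper bound follows from Corollary \ref{cor:noncrit} and $\SW_{1,r}\le\SW_{p,r}$. If $p=s_r$, then $r\ge2$ by hypothesis, so $p=(d+2)/2\ge2$. The upper bound then follows from Theorem \ref{thm:crit} and $\SW_2\le\SW_{p,r}$.

For the lower bound, note that $\W_p\ge\W_1$ and $\SW_{p,r}\le\SW_{\infty,r}$. For small $\ep$, Example \ref{ex:hole} shows that the supremum is at least $c\ep^{1/p}$, and Theorem \ref{thm:plates} shows that it is at least $c\ep^{1/s_r}$. The larger of these two powers is $\ep^\alpha$. Since the supremum is nondecreasing in $\ep$, the bound extends to all $\ep\le1$.
\end{proof}

\end{document}
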